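\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\kh}{\hat k}
\newcommand{\bg}{\bar g}
\newcommand{\Gh}{\hat\Gamma}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rh}{\hat{\mathcal R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{\bf Background independent exact renormalization group beyond slow backgrounds and conformal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the functional renormalization group for gravity, background independence is expressed by a modified split Ward identity. Dietz and Morris solved it together with the flow equation, in terms of one background independent scale $\kh$, for conformally reduced gravity at $\mathcal O(\partial^2)$ on slowly varying backgrounds. We determine which cutoffs allow such a solution, and give a necessary and sufficient geometric condition for a regular covariant one to exist. In conformally reduced gravity on a closed manifold we then solve the identity for all backgrounds, without truncation, for any cutoff profile and any running anomalous dimension. In full gravity we solve it for all deformations of the background within an open set of metrics, which on the torus consists of all metrics with global harmonic coordinates. The single-metric effective action then determines the bimetric one and obeys an exact closed flow, whose fixed points on the sphere are automatically on shell. Our cutoffs depend non-locally on the background and single out a geometry. We show that the standard cutoff cannot replace them, that every regular solution singles out a geometry, and that on $S^d$ with $d\ge4$ none covers all metrics.
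\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A renormalization group (RG) transformation sorts fluctuations by their size. In quantum gravity size is measured by the field that fluctuates, so something extra must be supplied before the sorting can begin. For the effective average action \cite{Wetterich,Morris93,Reuter} this is a background metric $\bg_{\mu\nu}$, whose Laplacian defines an infrared cutoff at the scale $k$. The effective action then depends separately on the background and on the fluctuation. That the underlying theory knows only the total metric is recorded in a modified split Ward identity (msWI), which has to be solved together with the flow equation \cite{ManriqueReuter,Bridle}. In practice this is rarely attempted, as discussed in the recent review \cite{Eichhorn}.

Dietz and Morris \cite{DM} showed that it can be done in conformally reduced gravity. There the total and background metrics are $f(\chi+\vp)\,\hat g_{\mu\nu}$ and $f(\chi)\,\hat g_{\mu\nu}$, with $\hat g_{\mu\nu}$ a fixed reference metric. They found that the simultaneous solutions of the two equations take the form
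\be
\label{DMform}
\Gamma_k[\vp,\chi]=\Gh_{\kh}[\chi+\vp]\,,
\ee
where $\kh$ is a combination of $k$ and $f(\chi)$, and $\Gh$ obeys a reduced flow equation containing neither $\chi$ nor $f$. Besides conformal reduction, their derivation assumed a slowly varying background, a derivative expansion to $\mathcal O(\partial^2)$, and either a power-law cutoff profile or a vanishing anomalous dimension $\eta$. They conjectured that a similar description exists in full gravity.

Labus, Morris and Slade \cite{LMS} subsequently showed that, for the cutoffs of ref.~\cite{DM}, the restriction on the profile or on $\eta$ is necessary for the truncated equations to be compatible. In full gravity the identity for constant rescalings of the background was solved in refs.~\cite{Morris16,PV,Ohta}, which removes one degree of freedom from $\bg_{\mu\nu}$. Percacci and Vacca \cite{PV} identified as the goal a solution for arbitrary deformations, which would leave a flow for a functional of one metric. Nieto, Percacci and Skrinjar \cite{NPS} treated local Weyl rescalings by making $k$ and $\kh$ into fields, so that the background conformal factor is exchanged for a position dependent scale. Background independent flows have also been obtained by changing the framework \cite{MorrisPreston,Falls,PIRG}, as we discuss in sec.~\ref{sec:earlier}. To our knowledge, no solution of the form \eqref{DMform} has been given for general deformations of the background metric.

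In this paper we give one, and determine its limits. Suppose that from each background we can construct covariantly a metric $\gamma[\bg]$ of unit volume, always isometric to one and the same metric $\gamma_0$. We take the cutoff kernel, including its measure factor, to be
\be
\label{cutoff}
\cR_k[\bg]=\pm Z(\kh)\,\kh^d\sqrt\gamma\;r\big(-\nabla_\gamma^2/\kh^2\big)\,,\qquad
\kh=k\,v[\bg]\,,\qquad v[\bg]=\Big(\int\!\sqrt{\bg}\Big)^{1/d},
\ee
where $d$ is the dimension, and the profile $r$ and normalisation $Z$ are arbitrary. This is the usual cutoff for the metric $v^2\gamma$, which has the same volume as $\bg$. We will construct suitable maps $\gamma[\bg]$, and obtain the following results.

In conformally reduced gravity, \eqref{DMform} holds for arbitrary $\chi(x)$, both exactly and at any order of the derivative expansion, with no condition on the profile or on $\eta$. On the round sphere, and only there, a finite number of residual gauge symmetries must be fixed first.

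In full gravity, with the gauge fixed using $\gamma$, the msWI is solved for all deformations of the background within an open set of metrics. If $g$ is the total metric, $h$ the fluctuation and $\Gb_k[g]=\Gamma_k[0;g]$ the single-metric action, then
\be
\label{single}
\Gamma_k[h;\bg]=\Gb_{k\,v[\bg]/v[g]}[g]\,.
\ee
Thus $\Gb$ obeys an exact closed flow equation, and the correction to the single-metric approximation can be written down explicitly.

In suitable coordinates our reduced equations look like flows on the fixed geometry $\gamma_0$, just as those of ref.~\cite{DM} look like flows in flat space. One might hope for a better cutoff that avoids this. We show that there is none. Under a regularity condition, every covariant bilinear cutoff that allows such a change of variables itself defines a map $\gamma[\bg]$ of the above kind. Existence thereby becomes a question in geometry, which has a positive answer near any metric but a negative answer for the set of all metrics on $S^d$, $d\ge4$.

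The paper is organised as follows. Sec.~\ref{sec:setup} sets up the equations, and sec.~\ref{sec:combine} determines when they can be combined. Secs.~\ref{sec:conformal} and \ref{sec:full} treat conformally reduced and full gravity. In sec.~\ref{sec:interpret} we derive the closed single-metric flow and a property of its fixed points. Sec.~\ref{sec:comparisons} contains comparisons, and sec.~\ref{sec:conclusions} our conclusions.

\section{The flow equation and split Ward identity on a general background}
\label{sec:setup}

We work in Euclidean signature on a closed connected manifold $M$ of dimension $d\ge2$. We begin with the conformal factor, whose total classical value is $\phi=\chi+\vp$. A dot denotes integration, and all measure factors are kept in the kernels, so that the cutoff action is $\frac12\vp\cdot\cR_k[\bg]\cdot\vp$ with $\cR$ symmetric. With the ultraviolet regularisation left implicit, the effective action for a bare action $S$ satisfies
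\be
\label{integro}
{\rm e}^{-\Gamma}=\int\!\mathcal D\xi\,\exp\Big(-S[\phi+\xi]+\xi\cdot\frac{\delta\Gamma}{\delta\vp}-\frac12\,\xi\cdot\cR\cdot\xi\Big)\,.
\ee
Here $\langle\xi\rangle=0$ and $\langle\xi\xi\rangle=\Delta\equiv(\Gamma^{(2)}+\cR)^{-1}$, where $\Gamma^{(2)}$ is the Hessian with respect to $\vp$. At fixed $\phi$, the parameters $k$ and $\chi$ enter only through $\cR$. Any variation $\delta$ of these parameters therefore gives
\be
\label{master}
\delta\Gamma\big|_\phi=\tfrac12\Tr\left[\Delta\,\delta\cR\right]\,.
\ee
Its components are the flow equation in $t=\ln k$, and the msWI \cite{DM,LMS}:
\be
\label{pair}
\partial_t\Gamma=\frac12\Tr\left[\Delta\,\partial_t\cR\right]\,,\qquad
\frac{\delta\Gamma}{\delta\chi(x)}-\frac{\delta\Gamma}{\delta\vp(x)}=\frac12\Tr\left[\Delta\,\frac{\delta\cR}{\delta\chi(x)}\right]\,.
\ee
As usual we take these equations to define the problem. Our statements concern their solutions, wherever the inverse and the traces exist.

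Let $\cB$ be the set of backgrounds considered and $\cG$ a group of diffeomorphisms preserving it. We require the cutoff to be covariant:
\be
\label{cov}
\cR_k[\psi^*\bg]=\psi^*\cR_k[\bg]\,,\qquad\psi\in\cG\,.
\ee
For conformally reduced gravity, $\cB$ is a conformal class and $\cG$ is its group of conformal diffeomorphisms. The cutoff acts on $\vp$ as a scalar, as in ref.~\cite{DM}. For the remaining diffeomorphisms \eqref{cov} just defines the cutoff on other, equivalent, conformal classes, so no further condition arises.

\section{When the msWI and flow equation can be combined}
\label{sec:combine}

\subsection{Reducible cutoffs}
\label{sec:reducible}

By a scale we mean a smooth function $\kh(k,\bg)$, invariant under $\cG$, which for each background maps $0<k<\infty$ onto $0<\kh<\infty$ with positive derivative. We write $\hat t=\ln\kh$. Suppose that on a subset $\Sigma\subset\cB$ the cutoff depends only on such a scale:
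\be
\label{red}
\cR_k[\bg]=\Rh_{\kh(k,\bg)}\,,\qquad\bg\in\Sigma\,.
\ee
Take $\hat t$, $\chi$ and $\phi$ as independent variables. Then \eqref{master} says that $\Gamma$ does not change when $\chi$ varies within $\Sigma$ at fixed $\hat t$ and $\phi$. If $\Sigma$ is connected by smooth paths, this is \eqref{DMform}. The one remaining component of \eqref{master} is the \emph{reduced flow}
\be
\label{reduced}
\partial_{\hat t}\Gh=\frac12\Tr\Big[\big(\Gh^{(2)}+\Rh_{\kh}\big)^{-1}\partial_{\hat t}\Rh_{\kh}\Big]\,.
\ee
Conversely, by the chain rule every solution of \eqref{reduced} gives a solution of \eqref{master} on $\Sigma$. The argument is unchanged if the right hand side of \eqref{master} is subjected to a fixed linear projection on functionals of $\phi$. It thus applies to any truncation of this type, for example any order of the derivative expansion.

Condition \eqref{red} is the finite form of the compatibility condition found for slow backgrounds at $\mathcal O(\partial^2)$ in ref.~\cite{LMS}. We now show that it is necessary for \eqref{DMform} even without truncation. Let $A$ be a fixed Laplace-type kernel with $A+\cR$ invertible; for a semi-definite cutoff, a definite $A$ of the same sign will do. Let $u$ be a smooth density, and put $y=u\cdot\phi$ and $w=u\cdot(A+\cR)^{-1}\cdot u$. Then
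\be
\label{test}
\Gamma=\frac12\,\phi\cdot A\cdot\phi+\frac12\Tr\ln\big(1+A^{-1}\cR\big)+\frac{\lambda}{24}\big(y^4+6wy^2+3w^2\big)
\ee
solves \eqref{master} to first order in $\lambda$, since at that order both sides equal $\frac\lambda4(y^2+w)\,\delta w$. Suppose that the field dependent part of every solution, perturbative ones included, depends on $k$ and $\bg\in\Sigma$ only through $\kh$. Then so does $w$, for every $u$. A symmetric kernel is determined by its quadratic form, so the same holds for $(A+\cR)^{-1}$ and hence for $\cR$. This is \eqref{red}.

We call a cutoff \emph{strictly reducible} if \eqref{red} holds with $\Sigma=\cB$. We call it \emph{reducible} if \eqref{red} holds on some $\Sigma$ that meets every orbit of $\cG$, so that it applies to each background after a choice of coordinates. In full gravity the same definitions apply to the complete cutoff kernel, which has a block for the metric fluctuation and a block for the ghosts.

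\subsection{Limitations of the standard cutoff}
\label{sec:standard}

The standard cutoff has the form
\be
\label{std}
\cR_k[\bg]=N_k[\bg]\,\sqrt{\bg}\;r\big(-\bar\nabla^2/k^2\big)\,.
\ee
We allow any non-vanishing number $N_k[\bg]$, and take $r$ bounded and continuous at the origin with $r(0)\neq0$. Suppose that \eqref{red} holds and that $\bg_1,\bg_2\in\Sigma$. For each $k$ there is then a $k'$ with $\cR_k[\bg_1]=\cR_{k'}[\bg_2]$, and $k'\to\infty$ as $k\to\infty$. By the spectral theorem, $r(-\bar\nabla^2/k^2)$ tends strongly to $r(0)$ in this limit. The $L^2$ inner products of $\bg_1$ and $\bg_2$ must therefore be proportional.

For scalars this means that $\sqrt{\bg_1}/\sqrt{\bg_2}$ is constant, so within a conformal class $\bg_1$ is a constant multiple of $\bg_2$. For the ghosts, which are vectors, it means that the densities $\sqrt{\bg}\,\bg_{\mu\nu}$ are proportional, with the same conclusion for general metrics. Therefore with the standard cutoff, constant rescalings of the background are all that can be absorbed into $\kh$. In this sense the results of refs.~\cite{DM,Morris16,PV,Ohta} cannot be extended without changing the cutoff.

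\subsection{The metric defined by a cutoff}
\label{sec:metric}

It is an old expectation that a regulator must contain a metric (see {\it e.g.}\ ref.~\cite{Smolin}). We can extract this metric by adapting the heat kernel embedding of B\'erard, Besson and Gallot \cite{BBG}.

Consider one block of the cutoff, regarded as a symmetric bilinear form on tensor fields of some type. If its kernel $\cR(x,y)$ is smooth, the form extends to distributions. We call it \emph{regular} if in addition it is semi-definite, and for each $x$ it is definite on combinations of the delta function $\delta_x$ and its first derivatives. These conditions hold for \eqref{cutoff} and \eqref{std} whenever $r$ is positive and rapidly decreasing, for example $r(z)={\rm e}^{-z}$ or $z/({\rm e}^z-1)$, since the form is then definite on all distributions. We only need one block to be regular. In full gravity this can be the ghost block, so the indefinite sign in the metric sector does not matter.

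Choose the overall sign so that the form is non-negative. Dividing out its null vectors and completing gives a Hilbert space $\mathcal H$. At each point $x$, the distributions $e\,\delta_x$, with $e$ any tensor at $x$, span a subspace of $\mathcal H$. Its dimension is finite and independent of $x$, and it does not depend on the normalisation of $\delta_x$. Let $\Pi_x$ be the orthogonal projector onto it. Since the kernel is smooth, so is $\Pi_x$, and we define
\be
\label{G}
G_{\mu\nu}[\cR](x)={\rm tr}_{\mathcal H}\big(\partial_\mu\Pi_x\,\partial_\nu\Pi_x\big)\,.
\ee
This is a smooth non-negative symmetric tensor.

Suppose that $G_{\mu\nu}\zeta^\mu\zeta^\nu=0$ for some vector $\zeta\ne0$ at $x$, so that $\partial_\zeta\Pi_x=0$. Choose a smooth tensor field $e$ with $e(x)\neq0$. Differentiating $\Pi_x(e\,\delta_x)=e\,\delta_x$ shows that $\partial_\zeta(e\,\delta_x)$ lies in the image of $\Pi_x$. Hence $\partial_\zeta(e\,\delta_x)-e'\delta_x$ has zero norm for some $e'$. But this is a non-zero combination of $\delta_x$ and its first derivatives, which contradicts regularity. Thus $G[\cR]$ is a Riemannian metric.

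A diffeomorphism $\psi$ induces a unitary map between the Hilbert spaces of $\psi^*\cR$ and $\cR$, taking $\Pi_x$ to $\Pi_{\psi(x)}$. Therefore
\be
\label{Gcov}
G[\psi^*\cR]=\psi^*G[\cR]\,.
\ee
As an example, take the standard scalar cutoff in flat space with $r(z)={\rm e}^{-z}$. Then ${\rm tr}\,\Pi_x\Pi_y=\exp(-k^2|x-y|^2/2)$ and $G_{\mu\nu}=k^2\bg_{\mu\nu}$, which is the background metric in cutoff units.

\subsection{Existence of reducible cutoffs}
\label{sec:criterion}

Suppose that we are given a regular, covariant and reducible cutoff. Fix a value $\kh_0$, and let $k[\bg]$ be the solution of $\kh(k,\bg)=\kh_0$. Define
\be
\gamma[\bg]=G\big[\cR_{k[\bg]}[\bg]\big]\,,\qquad\gamma_0=G\big[\Rh_{\kh_0}\big]\,.
\ee
Since $k[\bg]$ is invariant, \eqref{cov} and \eqref{Gcov} show that $\gamma[\bg]$ is covariant. By \eqref{red} it equals $\gamma_0$ on $\Sigma$, and $\Sigma$ meets every orbit. Writing $\cG\gamma_0$ for the orbit of $\gamma_0$, we have
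\be
\label{map}
\gamma[\psi^*\bg]=\psi^*\gamma[\bg]\qquad\hbox{and}\qquad\gamma[\bg]\in\cG\gamma_0\,,\qquad\hbox{for all }\bg\in\cB\,,\ \psi\in\cG\,.
\ee
After a constant rescaling, $\gamma_0$ has unit volume. If the cutoff is strictly reducible then $\gamma[\bg]=\gamma_0$ throughout $\cB$, and so $\gamma_0$ is invariant under $\cG$.

Conversely, given a map satisfying \eqref{map}, the cutoff \eqref{cutoff} is covariant, and is regular for suitable $r$. It satisfies \eqref{red} on $\Sigma=\{\bg:\gamma[\bg]=\gamma_0\}$, which meets every orbit. If $\cG$ preserves a metric, we can take the map to be constant.

We have therefore shown the following. \emph{A regular covariant reducible cutoff exists on $\cB$ if and only if there is a map satisfying \eqref{map}. A strictly reducible one exists if and only if $\cG$ preserves a Riemannian metric.}

\section{Conformally reduced gravity}
\label{sec:conformal}

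\subsection{Background independence}

The theorem of Lelong-Ferrand and Obata \cite{Ferrand,Obata} states that if a closed Riemannian manifold is not conformally equivalent to the round sphere, then its conformal group preserves some metric in the conformal class. Leaving the sphere to sec.~\ref{sec:sphere}, we take $\gamma$ to be such a metric. Often no choice is involved. If the class contains an Einstein metric, or has non-positive Yamabe constant, then its unit volume metric of constant scalar curvature is unique \cite{Obata,LeeParker}, and hence invariant. In these cases $\gamma$ is computed from $\bg$ alone, and \eqref{cutoff} has the standard form \eqref{std} on every background of constant scalar curvature.

With \eqref{cutoff}, the two equations \eqref{pair} combine into the linear equation
\be
\label{linear}
\frac{\delta\Gamma}{\delta\chi(x)}-\frac{\delta\Gamma}{\delta\vp(x)}
=\frac{\delta\ln v}{\delta\chi(x)}\,\partial_t\Gamma
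=\frac{\sqrt{\bg(x)}}{2v^d}\;\partial_\chi\!\ln f(x)\;\partial_t\Gamma\,.
\ee
The set of backgrounds is connected, so sec.~\ref{sec:reducible} applies with $\Sigma=\cB$. Thus \emph{for arbitrary $\chi(x)$, $f$, $r$ and $Z$, the simultaneous solutions of the flow equation and the msWI are exactly}
\be
\label{confsol}
\Gamma_k[\vp,\chi]=\Gh_{\kh}[\chi+\vp]\,,\qquad\kh=k\,\Big(\int\!\sqrt{\hat g}\,f(\chi)^{d/2}\Big)^{1/d}\,,
\ee
\emph{with $\Gh$ any solution of \eqref{reduced}.} The latter equation contains neither $\chi$ nor $f$.

\subsection{Derivative expansion and anomalous dimension}
\label{sec:DE}

To make contact with ref.~\cite{DM}, take a torus of coordinate length $L$ with $\hat g_{\mu\nu}=\delta_{\mu\nu}$, so that $\gamma_{\mu\nu}=\delta_{\mu\nu}/L^2$. Put $\kappa=\kh/L=k\,\langle f^{d/2}\rangle^{1/d}$, where the brackets now denote the coordinate average. With the sign appropriate to the conformal factor, the cutoff is $-Z\kappa^d\,r(-\partial^2/\kappa^2)$. At $\mathcal O(\partial^2)$, \eqref{confsol} reads
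\be
\Gamma_k=\int\!d^dx\,\sqrt{\bg}\,\Big(-\frac12K\,\bg^{\mu\nu}\partial_\mu(\vp+\chi)\,\partial_\nu(\vp+\chi)+V\Big)\,,
\ee
where
\be
V=f(\chi)^{-d/2}\,\tilde V(\kappa,\phi)\,,\qquad K=f(\chi)^{1-d/2}\,\tilde K(\kappa,\phi)\,.
\ee
This has the form of the change of variables of Dietz and Morris, but now no derivatives of $\chi$ have been dropped. The mixed and background kinetic terms, which their approximation omits, are fixed by the same function $K$.

Define $\eta=-\partial_{\hat t}\ln Z$, and introduce scaled variables by $\phi=Z^{-1/2}\hat\phi$, $\tilde V=\kappa^d\hat V$ and $\tilde K=Z\kappa^{d-2}\hat K$. For $L\to\infty$ at fixed $\kappa$, \eqref{reduced} gives
\be
\label{Vflow}
\partial_{\hat t}\hat V+d\,\hat V-\frac\eta2\,\hat\phi\,\hat V'
=-\frac12\int\!\frac{d^dp}{(2\pi)^d}\,\frac{(d-\eta)\,r(p^2)-2p^2r'(p^2)}{\hat V''-\hat Kp^2-r(p^2)}\,.
\ee
For $r(z)=z^{-n}$ the numerator is $(d-\eta+2n)\,r$, and we recover their reduced equation, up to a constant that they absorb. The equation for $\hat K$ generalises by the same replacement. Here however $r$ is arbitrary and $\eta$ may run. For example $Z$ can be fixed along the flow by requiring $\hat K(0)=1$, since this condition involves only $\kh$.

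This does not contradict ref.~\cite{LMS}, where the cutoff is normalised by $k^{-\eta}$. For constant $\chi$ and $\eta$ our normalisation is $(kL\sqrt f)^{-\eta}$. The extra background dependence is just what their compatibility condition demands, and it is covariant because $L\sqrt f$ is the proper length of the torus.

\subsection{The sphere}
\label{sec:sphere}

The conformal group of $S^d$ contains the dilatations of stereographic coordinates. These fix a point and stretch its tangent space, so they preserve no metric. By sec.~\ref{sec:criterion} there is no regular covariant strictly reducible cutoff. More precisely, the stabiliser of a regular cutoff preserves \eqref{G}, so its dimension is at most $d(d+1)/2$. Since the conformal group has dimension $(d+1)(d+2)/2$, the cutoff must retain at least $d+1$ background parameters besides $\kh$.

This minimum is attained by a variant of Hersch's centre of mass construction \cite{Hersch}. Represent the points of $S^d$ by unit vectors $n$, and write $\bg={\rm e}^{2\sigma}dn^2$. Then $Y={\rm e}^\sigma(1,n)$ is the section of the future light cone in $\mathbb R^{d+1,1}$ on which the induced metric is $\bg$. Conformal diffeomorphisms act on such sections by Lorentz transformations. Define
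\be
T=\int\!\sqrt{\bg}\;Y\,,\qquad U=\frac{T}{\sqrt{-T\cdot T}}\,,\qquad\gamma[\bg]=\frac{c_d\,\bg}{(U\cdot Y)^2}\,,
\ee
where here the dot is the Minkowski product. The vector $T$ is timelike, being a positive sum of null vectors that are not all parallel. The metric $\bg/(U\cdot Y)^2$ is induced on the section $Y/(-U\cdot Y)$, which is the unit sphere in the rest frame of $U$. Thus $\gamma[\bg]$ is round, and we choose the constant $c_d$ to give it unit volume. The construction is Lorentz covariant, so \eqref{map} holds.

The cutoff \eqref{cutoff} now depends only on $\kh$ and the $d+1$ parameters in $U$. The set $\Sigma$ on which $U=(1,0)$ is given by
\be
\label{sphereslice}
\int\!dn\;X\,n=0\,,\qquad X={\rm e}^{(d+1)\sigma}>0\,.
\ee
It is convex in $X$ and thus connected. Hence \eqref{confsol} solves all the Ward identities except for the $d+1$ that change $U$. These directions are residual gauge transformations. They are removed by imposing \eqref{sphereslice} as a gauge condition, using the procedure to which we now turn.

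\section{Full gravity}
\label{sec:full}

The diffeomorphisms connected to the identity preserve no metric, so in full gravity we must look for a cutoff that is reducible but not strictly so. We must also remove the background dependence of the gauge fixing and ghost terms. Both are achieved by defining $\gamma[\bg]$ so that the background itself satisfies the gauge condition.

\subsection{Linear slices}
\label{sec:slices}

Let $\gamma_0$ be a metric of unit volume and $I\subset\cG$ its group of isometries. Let $g=P(X)$ parametrise the metric by a tensor field or tensor density $X$, and let $FX=0$ be a linear gauge condition, with $P$ and $F$ covariant under $I$. We call a connected, $I$-invariant, open set $\Sigma$ of solutions of $FX=0$ a \emph{linear slice} if
\begin{enumerate}
\item the metrics $\psi^*P(X)$, with $\psi\in\cG$ and $X\in\Sigma$, form an open set $\cB$;
\item $\psi^*P(X)=P(X')$ with $X,X'\in\Sigma$ implies $\psi\in I$ and $X'=\psi^*X$.
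\end{enumerate}
We identify $\Sigma$ with the set of metrics $P(\Sigma)$. The second condition says that it contains no Gribov copies.

Linear slices exist through every metric on every closed manifold, with $\cG$ the full diffeomorphism group. Indeed Ebin's slice theorem \cite{Ebin} states that both conditions hold for $FX=\nabla^\mu_{\gamma_0}X_{\mu\nu}$, with $\Sigma$ a sufficiently small ball and $P$ the exponential map of the $L^2$ metric on the space of metrics. We keep the unit volume metrics in this slice, which are parametrised by those $X$ whose trace integrates to zero, and extend to all volumes by
\be
\label{shift}
P(X+2c\,\gamma_0)={\rm e}^{2c}P(X)\,,\qquad c\in\mathbb R\,.
\ee
Both conditions survive because diffeomorphisms preserve the total volume.

On the torus $\mathbb R^d/\mathbb Z^d$, $d\ge3$, there is an explicit slice which needs no smallness assumption. Let $\cG$ consist of the diffeomorphisms homotopic to the identity, and let $\gamma_0=\delta$, so that $I$ is the group of translations. We use the familiar harmonic gauge
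\be
\label{harmonic}
X^{\mu\nu}=\sqrt g\,g^{\mu\nu}\,,\qquad\partial_\mu X^{\mu\nu}=0\,,
\ee
and take $\Sigma$ to be the convex cone of \emph{all} positive definite solutions. For $d\ge3$, $X$ determines $g$. The gauge condition says that the one-forms $dx^a$ are harmonic.

By Hodge theory, any metric $g$ has a unique harmonic one-form $\theta^a=d(x^a+u^a)$ cohomologous to $dx^a$, where $u^a$ is periodic. If the $\theta^a$ are everywhere linearly independent, the map $x\mapsto x+u$ is a covering of the torus. Being homotopic to the identity, it is a diffeomorphism, and it brings $g$ into $\Sigma$. Conversely, for $g=\psi^*P(X)$ the forms $\theta^a=\psi^*dx^a$ are independent. Thus $\cB$ consists of the metrics for which $\theta^1\wedge\dots\wedge\theta^d$ vanishes nowhere. This set is open, because the $\theta^a$ depend continuously on $g$ in the smooth topology. Finally, if $\psi^*P(X)=P(X')$, uniqueness gives $\psi^*dx^a=dx^a$, so $\psi$ is a translation. Both conditions therefore hold.

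\subsection{Background independence}
\label{sec:fullBI}

Given a linear slice and a background $\bg\in\cB$, write $\bg=\psi^*P(\bar X_0)$. We use $\psi$ to pull back $\gamma_0$, $\bar X_0$, $P$ and $F$, and call the results $\gamma$, $\bar X$, $P_\gamma$ and $F_\gamma$. By the second slice condition, none of these depends on the choice of $\psi$. In particular $\gamma[\bg]$ satisfies \eqref{map}. On the torus it is simply $\gamma=\delta_{ab}\,\theta^a\theta^b$. We define the fluctuation $h$ and its gauge condition by
\be
\label{split}
g=P_\gamma(\bar X+h)\,,\qquad F_\gamma h=0\,.
\ee
Since $F_\gamma\bar X=0$, the total field $X=\bar X+h$ obeys the same condition. We impose it with a delta function, as in Landau gauge, and restrict $X$ to $\psi^*\Sigma$. The bare action is
\be
\label{bare}
S[P_\gamma(X)]+\bar C\cdot F_\gamma\,\delta_CX\,,
\ee
where $S$ is diffeomorphism invariant and $\delta_CX$ is the change in $X$ induced by $\delta g=\mathcal L_Cg$. Indices are contracted with $\gamma$, and the ghosts are orthogonal to its Killing vectors. For \eqref{harmonic} the ghost operator is $-X^{\alpha\beta}\partial_\alpha\partial_\beta$, whose only zero modes are the constants. For each field we add a cutoff of the form \eqref{cutoff}, with its own profile and normalisation. The tensor structure in the metric sector may be any that is built from $\gamma$.

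Because $\cB$ is open, every small deformation of the background is a displacement along the slice followed by a diffeomorphism. We consider these in turn.

A displacement along the slice is compensated by
\be
\bar X\mapsto\bar X+\varepsilon\,,\qquad h\mapsto h-\varepsilon\,,\qquad F_\gamma\varepsilon=0\,.
\ee
This changes neither $\gamma$ nor $X$. It therefore leaves invariant the gauge condition, the range of integration and both terms in \eqref{bare}. The derivation in sec.~\ref{sec:setup} then applies word for word, and the msWI is \eqref{master} with the trace replaced by a supertrace over $h$, $C$ and $\bar C$. The usual additional terms from gauge fixing and ghosts are absent.

Under a diffeomorphism of the background, $\gamma$ and the gauge condition are carried along. To describe the same total geometry in the new gauge, we must apply the same diffeomorphism to $g$ and the ghosts. The corresponding Ward identity is thus background diffeomorphism invariance, which is unbroken:
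\be
\label{bginv}
\Gamma_k[\psi^*h,\psi^*C,\psi^*\bar C;\psi^*\bg]=\Gamma_k[h,C,\bar C;\bg]\,.
\ee

We can now solve the system. By \eqref{bginv} it suffices to know $\Gamma$ for $\bg\in\Sigma$. There \eqref{red} holds, so by sec.~\ref{sec:reducible} the flow equation and msWI are equivalent to $\Gamma=\Gh_{\kh}[X,C,\bar C]$, with
\be
\label{fullreduced}
\partial_{\hat t}\Gh=\frac12\,{\rm STr}\Big[\big(\Gh^{(2)}+\Rh_{\kh}\big)^{-1}\partial_{\hat t}\Rh_{\kh}\Big]\,.
\ee
By the second slice condition, all that remains of \eqref{bginv} on $\Sigma$ is that $\Gh$ be invariant under $I$, which is a symmetry of \eqref{fullreduced}. The same condition shows that an $I$-invariant functional on the slice extends uniquely to a $\cG$-invariant functional of $g\in\cB$ and the ghosts.

Summarising, \emph{the simultaneous solutions of the flow equation and of the Ward identities for all background deformations in $\cB$ are exactly}
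\be
\label{fullsol}
\Gamma_k[h,C,\bar C;\bg]=\Gh_{\kh}[g,C,\bar C]\,,\qquad\kh=k\,v[\bg]\,,
\ee
\emph{where $\Gh$ is invariant under $\cG$ and solves \eqref{fullreduced}.} The reduced equation contains neither $\bg$ nor the parametrisation $P$, which plays the r\^ole of $f$. As before, the result survives truncation of $\Gh$, provided that the truncation respects $I$. The same steps apply to the conformally reduced sphere, for which \eqref{sphereslice} is a linear slice covering the whole conformal class.

\subsection{A global obstruction}
\label{sec:obstruction}

It is natural to ask whether $\cB$ can be the set of all metrics. On $S^2$, condition \eqref{map} can be met in this generality. Every metric is conformal to a round one, so the formula of sec.~\ref{sec:sphere} applies to all of them.

Now suppose that \eqref{map} holds for all metrics on $S^d$, $d\ge4$, with $\cG$ the full diffeomorphism group. By covariance, every isometry of $\bg$ is an isometry of $\gamma[\bg]$. Taking $\bg$ to be round shows that $\gamma[\bg]$ is then $O(d+1)$ invariant, and hence round. Since all the $\gamma[\bg]$ lie in one orbit, they are all round.

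However for every $d\ge4$ there is a diffeomorphism $\tau$ of $S^d$, of finite order, whose fixed point set is a knotted $(d-2)$-sphere. These are the counterexamples to the generalised Smith conjecture \cite{Giffen,Gordon,Sumners}. Averaging any metric over the powers of $\tau$ gives a background $\bg$ with $\tau^*\bg=\bg$. Then $\tau$ is an isometry of the round metric $\gamma[\bg]$. Its fixed point set is therefore a great sphere of that metric, which is unknotted. This is a contradiction.

By sec.~\ref{sec:criterion} we conclude that \emph{for $d\ge4$ no regular covariant cutoff is reducible on the set of all metrics on $S^d$}. In four dimensions, some restriction on the backgrounds is thus unavoidable.

\section{Interpreting the reduced equations}
\label{sec:interpret}

\subsection{A closed single-metric flow}

We suppress the ghost arguments. Setting $h=0$ in \eqref{fullsol} gives $\Gb_k[g]=\Gh_{k\,v[g]}[g]$, and substituting this back gives \eqref{single}. Thus the single-metric action determines all the fluctuation vertices.

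Let $\ell=\ln v[g]$, let subscripts $a,b$ denote derivatives with respect to $X$ along the slice, and let an overdot denote $\partial_t$. As a function of RG time, $\Gh(\hat t,X)=\Gb(\hat t-\ell(X),X)$. Differentiating twice at fixed $\hat t$, the fluctuation Hessian at $h=0$ is
\be
\label{hessian}
\Gamma^{(2)}_{ab}=\Gb_{ab}-\ell_{ab}\,\dot{\Gb}-\ell_a\dot{\Gb}_b-\ell_b\dot{\Gb}_a+\ell_a\ell_b\,\ddot{\Gb}\,.
\ee
The formula also covers ghost derivatives, for which $\ell_a=0$. Inserting it into the flow equation gives
\be
\label{closed}
\dot{\Gb}=\frac12\,{\rm STr}\Big[\big(\Gamma^{(2)}+\cR_k[g]\big)^{-1}\dot\cR_k[g]\Big]\,,
\ee
which is an exact closed equation for the diffeomorphism invariant functional $\Gb$. The single-metric approximation keeps only the first term in \eqref{hessian}. The last three terms have finite rank, and correspond to the constant mode treated in refs.~\cite{Morris16,PV}. The second term is not confined to that mode, and acts as a shift of the cosmological constant.

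\subsection{Fixed points}

At a fixed point in the usual gravitational sense, $\Gb$ depends on $k$ only through $k^2g$. Thus at vanishing ghosts, $\Gb_k[\lambda^2g]=\Gb_{\lambda k}[g]$ for constant $\lambda$. Since $v[\lambda^2g]=\lambda\,v[g]$, this is equivalent to
\be
\label{fp}
\Gh_{\kh}[\lambda^2g]=\Gh_{\kh}[g]\,.
\ee
In a parametrisation obeying \eqref{shift}, rescaling is a shift of $X$. It is a symmetry of \eqref{fullreduced}, so \eqref{fp} is consistent with the reduced flow.

Take $\gamma_0$ to be the round sphere, and evaluate the first variation of $\Gh$ at any multiple of $\gamma_0$. It vanishes along the orbit by diffeomorphism invariance. Along the slice it is an $O(d+1)$-invariant linear functional, so we may replace the variation by its group average. This average is a constant multiple of $\gamma_0$, and \eqref{fp} says that $\Gh$ is constant in that direction. Therefore \emph{at any fixed point, round spheres of every radius solve the equations of motion of $\Gh_{\kh}$, for every $\kh$}. The Hessian entering the fixed point equation on the sphere is automatically an on-shell Hessian, a property which in ref.~\cite{Benedetti} was arranged by a choice of expansion point.

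To see how this works, consider the ansatz $\Gb=\int\!\sqrt g\,\mathcal F_k(R)$ on a sphere of curvature $\bar R$. By symmetry, $\ell_a$ and $\dot{\Gb}_a$ vanish on all modes orthogonal to the constant rescaling. On these modes $\ell_{ab}$ is the Hessian of the volume divided by $d\,v^d$, so \eqref{hessian} is the Hessian of
\be
\int\!\sqrt g\,\Big(\mathcal F_k(R)-\frac1d\,\dot{\mathcal F}_k(\bar R)\Big)\,,
\ee
with the second term held constant. At a fixed point $\dot{\mathcal F}=d\,\mathcal F-2R\,\mathcal F'$. The undifferentiated $\mathcal F$ is then replaced by $2\bar R\,\mathcal F'/d$, exactly as the field equation would require. In particular the cosmological constant drops out of the propagators.

\section{Comparisons}
\label{sec:comparisons}

\subsection{Comparison with the standard cutoff}

One might worry that using \eqref{cutoff} discards solutions of the original problem. For conformally reduced gravity, consider the cutoff of ref.~\cite{DM}, namely \eqref{std} with $N_k=-k^{d-\eta}$, for a general profile and on arbitrary backgrounds. At $\bg=\gamma_0$ it coincides with \eqref{cutoff} for $Z=\kh^{-\eta}$. In appendix~\ref{app} we show that, for the untruncated equations with an ultraviolet regulator and to all orders in the loop expansion, restriction to this background is a bijection between the solutions of their system and those of \eqref{reduced}.

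In this sense the implicit change of variables that Dietz and Morris conjectured for general profiles does exist. By secs.~\ref{sec:reducible} and \ref{sec:standard} it cannot take the explicit form \eqref{DMform} on general backgrounds, and ref.~\cite{LMS} shows that it need not survive truncation. The advantage of \eqref{cutoff} is that it suffers from neither problem.

\subsection{Comparison with earlier work}
\label{sec:earlier}

Several ingredients of our construction are known. The invariant $k\,v[\bg]$ was noted for constant rescalings in ref.~\cite{PV}, and is related to the dimensionless cutoffs of refs.~\cite{BeckerReuter,FerreroPercacci}. Ref.~\cite{PV} excluded running couplings from the cutoff, whereas we can allow them provided they are evaluated at $\kh$. Cutoffs built from a rigid reference metric were contrasted with background covariant ones in refs.~\cite{ReuterWeyer,MachadoPercacci}. For scalar theories, Safari and Vacca \cite{SV} solved the msWI by choosing a cutoff that is constant with respect to a flat connection on field space. This is the same mechanism as in the first half of sec.~\ref{sec:reducible}.

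The closest result is that of ref.~\cite{NPS}. In the conformal sector, our cutoff with $Z=1$ is theirs if their fiducial metric is chosen to be $\gamma$ and their local scale is restricted so that $\kh(x)$ is constant. What we add in that sector is the determination of when this can be done covariantly, the treatment of the sphere and of running $\eta$, and the proof of necessity. In full gravity they treat Weyl deformations of the background and retain a position dependent scale, while \eqref{fullsol} covers all deformations and retains only a number.

The flows of refs.~\cite{MorrisPreston,Falls} use a Wilsonian action and no background at all. Ref.~\cite{PIRG} obtains a diffeomorphism invariant flow by letting the fields themselves flow. The required field redefinition obeys a further functional equation and carries part of the physical information. These approaches are not subject to our obstructions, which concern bilinear cutoffs on scale independent fields. Here we have kept the ordinary flow equation for the one-particle irreducible action, and solved its Ward identity explicitly.

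The variable $X\in\Sigma$ is the metric expressed in a frame fixed by the metric itself, so $\Gh$ is also related to geometric and relational effective actions \cite{Donkin,Relational}, and shares their non-locality as a functional of $g$. On the torus, \eqref{fullreduced} is a flow of the kind computed around flat space in the fluctuation approach \cite{PawlowskiReichert}. Our result shows that such a flow, in the gauge \eqref{harmonic}, is the reduced form of a covariant bimetric flow that satisfies its msWI throughout $\cB$.

\section{Summary and conclusions}
\label{sec:conclusions}

The background independent description discovered in ref.~\cite{DM} does not depend on slow backgrounds, the derivative expansion, a special cutoff profile or conformal reduction. With the cutoff \eqref{cutoff} it holds for all backgrounds in the conformally reduced model, and for all deformations within an open set of backgrounds in full gravity. It yields the exact closed flow \eqref{closed} for the single-metric action, and forces fixed points on the sphere to be on shell.

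We have also found what such a description costs. The standard cutoff must be given up. Any regular replacement selects a geometry, because the cutoff itself defines the metric \eqref{G}. On $S^d$ with $d\ge4$, no regular replacement works for all backgrounds at once.

Several questions remain open. We have established an equivalence between systems of equations, and have not shown that the reduced flow has an interacting fixed point. The modified Slavnov--Taylor identity is a separate condition on $\Gh$, which we have not solved. The difficulties caused by the sign of the conformal factor are unchanged. Finally, $\Gh$ depends on the choice of $\gamma_0$ and of slice, as it does on the cutoff profile, and we have not studied how the descriptions on overlapping sets of backgrounds are related. In view of sec.~\ref{sec:obstruction}, this would be needed for a global treatment in four dimensions.

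\appendix

\section{Solutions for two families of cutoffs}
\label{app}

We use the standard idea of reconstructing a bare action from the effective action \cite{Reconstruction}. Regularise the theory so that the space of fields is finite dimensional, and restore $\hbar$, which multiplies the right hand side of \eqref{master}. Consider formal series $\Gamma=\sum_n\hbar^n\Gamma_n$, on a range of fields where $\Gamma_0^{(2)}+\cR$ is invertible for the cutoffs concerned.

For any bare action $S=\sum_n\hbar^nS_n$, the loop expansion of \eqref{integro} gives a solution $\Gamma[S,\cR]$ of \eqref{master}. Its $n$th term is $S_n$ plus an expression involving only $\cR$ and $S_0,\dots,S_{n-1}$.

Conversely, let $\Gamma$ solve \eqref{master} on a connected family of cutoffs. At lowest order $\delta\Gamma_0=0$, and we set $S_0=\Gamma_0$. At order $n$, \eqref{master} expresses $\delta\Gamma_n$ in terms of lower orders. Hence if $\Gamma$ and $\Gamma[S,\cR]$ agree below order $n$, their $n$th terms differ by a function of $\phi$ that is constant over the family. There is a unique $S_n$ that removes this difference. By induction, $\Gamma=\Gamma[S,\cR]$ for a unique $S$.

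Now apply this to the standard cutoffs, labelled by $k$ and $\chi(x)$, and to the subfamily with $\bg=\gamma_0$. Both families are connected, so both sets of solutions are in bijection with the same set of bare actions. Restriction from the first family to the second is therefore a bijection.

\end{document}
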